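# Explicit Ext isomorphisms by residue currents on arbitrary complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson and Lärkäng constructed an explicit quasi-isomorphism from the twisted Čech representation of $\mathrm{Ext}^k(\mathcal F,G)$ to its representation by currents, for a coherent sheaf $\mathcal F$ and a vector bundle $G$ on a complex manifold. We extend this to arbitrary complex spaces and to bounded complexes of coherent sheaves in both arguments. The main tool is a local linear operator that divides pseudomeromorphic currents by holomorphic matrices. Our formula involves derivatives of the cochain, and we prove that an $\mathcal O$-linear formula is impossible at a singular point.

## 1. Introduction

Complex spaces are Hausdorff, second countable and finite dimensional. They need not be reduced, pure dimensional, or embeddable in a manifold.

### 1.1. Known results

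Let $X$ be a **manifold**, $\mathcal F$ a coherent **sheaf** with a twisted resolution $F$ in the sense of Toledo and Tong [TT], and $G$ a **vector bundle**. Johansson and Lärkäng [JL, Theorem 1.1] construct a residue current $R$ such that
$$\xi\longmapsto\sum_p v_0(\bar\partial v)^p(\xi R)^p \tag{1.1}$$
is a quasi-isomorphism from the twisted Čech complex to $\mathrm{Hom}(\mathcal F,\mathcal C^{0,\bullet}(G))$. Here $\mathcal C$ denotes currents, and $v,v_0$ are contractions with a partition of unity. This globalizes a theorem of Andersson [A2]. To my knowledge it is the most general result of its kind.

Johansson [J] and Wei [W] have since constructed residue currents for complexes and for cohesive modules, with duality and comparison formulas, again on manifolds. On singular spaces of pure dimension, Dolbeault complexes of currents and explicit Serre duality are known for vector bundles and certain sheaves of holomorphic forms [AS, RSW, AL, ALLS]. Andersson and Wulcan [AW3] proved that the sheaf $\mathcal{PM}$ of pseudomeromorphic currents on a manifold has injective stalks.

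### 1.2. New results

We remove all three hypotheses printed in bold.

A *chart* of $X$ is a closed embedding of an open subset of $X$ into an open set $\Omega\subset\mathbb C^N$, $N\ge1$. If $\mathcal J$ is its ideal, put
$$\mathcal K_X^q=\{\mu\in\mathcal{PM}_\Omega^{N,N+q}:\mathcal J\mu=0\}.$$
In §4 we show that these sheaves glue to a dualizing complex $(\mathcal K_X,\bar\partial)$. It is a module over a sheaf $\mathcal A=\bigoplus\mathcal A^q$ of smooth $(0,*)$-forms on $X$.

A *current sheaf* is an $\mathcal A^0$-module that is locally a finite direct sum of sheaves $j_*(\mathcal K_X^q|_V)$, with $j:V\to X$ open inclusions. It has *finite rank* if it is locally a finite direct sum of sheaves $\mathcal K_X^q$. A *current resolution* of $\mathcal G$ is a quasi-isomorphism $\kappa:\mathcal G\to\mathcal I$ of complexes of $\mathcal O_X$-modules, where $\mathcal I$ is a bounded below complex of current sheaves.

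The basic example is $G\to\mathcal{PM}^{0,\bullet}(G)$ on a manifold. Likewise, if $X$ is Cohen–Macaulay of pure dimension $n$, with dualizing sheaf $\omega_X$, then $G\otimes\mathcal K_X[-n]$ is a current resolution of $G\otimes\omega_X$.

Write $C(F,\mathcal G)$ for the total twisted Čech complex, recalled in §5.

**Theorem A.** *Let $\mathcal F$ and $\mathcal G$ be bounded complexes of coherent sheaves on a complex space $X$. Let $F$ be a twisted resolution of $\mathcal F$, and let $\kappa:\mathcal G\to\mathcal I$ be a current resolution. Then*
$$\Phi:C(F,\mathcal G)\to\mathrm{Hom}^\bullet(\mathcal F,\mathcal I),\qquad \Phi\xi=\sum_{p\ge0}v(-dv)^p\big(\mathcal R(\kappa\xi)\big)^p,$$
*is a quasi-isomorphism of complexes computing $\mathrm{Ext}^\bullet_X(\mathcal F,\mathcal G)$. Here $(\cdot)^p$ is the part of Čech degree $p$, and $d$ is the differential of $\mathcal Hom^\bullet(\mathcal F,\mathcal I)$ with the Čech sign. The operator $\mathcal R$ is the finite sum (6.1), built from the residue integrals (3.3). Moreover:*

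*(a) The induced isomorphism depends only on $F$ and $\kappa$. In the setting of [JL] it is the isomorphism induced by (1.1).*

*(b) $\Phi$ is induced by a quasi-isomorphism of complexes of sheaves of vector spaces. Thus the same formula treats the sheaves $\mathcal Ext^k(\mathcal F,\mathcal G)$.*

*(c) If each $\mathcal I^q$ has finite rank, then $\Phi$ is a differential operator with pseudomeromorphic coefficients. Precisely, in each degree the germ of $\Phi\xi$ at $x$ depends on finitely many components of $\xi$, all defined near $x$. Write their germs as $\sum f_is_i$, with fixed module generators $s_i$ and with $f_i$ holomorphic in the ambient space of a chart. Then*
$$\Phi\xi=\sum_{i,\gamma}\partial^\gamma f_i\cdot R_{i,\gamma}$$
*for finitely many germs $R_{i,\gamma}\in\mathcal Hom^\bullet(\mathcal F,\mathcal I)_x$ independent of $\xi$.*

Twisted resolutions always exist (Lemma 5.1). The next theorem shows that Theorem A applies to every $\mathcal G$.

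**Theorem B.** *Every bounded complex of coherent sheaves has a current resolution. If $X$ is compact, one can take*
$$\mathcal I=(\mathcal K_X\otimes_{\mathbb C}W,\ \bar\partial+A).$$
*Here $W$ is a bounded below graded vector space, finite dimensional in each degree, and $A$ is an $\mathrm{End}\,W$-valued smooth $(0,*)$-form of total degree $1$.*

Formula (1.1) is linear over holomorphic functions. This feature cannot be kept at any singular point, even locally and with $\mathcal G=\mathcal O_X$.

**Theorem C.** *Suppose that $\Lambda=\mathcal O_{X,x}$ is not regular. Let $F$ be a resolution of its residue field $\mathbb C$ by free modules of finite rank, and let $I$ be any complex of $\Lambda$-modules. No $\Lambda$-linear chain map $\mathrm{Hom}_\Lambda(F,\Lambda)\to\mathrm{Hom}_\Lambda(\mathbb C,I)$ is a quasi-isomorphism.*

In §9 we identify $\mathcal K_X$ with the Ramis–Ruget dualizing complex. This realizes Serre duality by integration of currents for every coherent sheaf on every compact complex space.

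### 1.3. Method and credit

The proof in [JL] uses the finite length of free resolutions and the Buchsbaum–Eisenbud codimension estimates. Both fail on singular spaces. We instead construct a division operator that is a sheaf map and accepts arbitrary pseudomeromorphic input. It can therefore be iterated along an infinite resolution and across different embeddings.

Its ingredients are Andersson's weights and Hefer forms [A1] and the currents of [AW1]. The idea of dividing pseudomeromorphic currents by an integral formula is from [AW3]; we prove the precise statement we need from the facts in §2. Our definition of currents on a non-reduced space follows [AL]. The partition of unity step is that of [JL]. The compact case of Theorem B adapts arguments of Illusie [SGA6] and Block [B].

## 2. Quoted facts about currents

Let $\chi$ be a smooth function on $[0,\infty)$ that is $0$ near $0$ and $1$ near $\infty$. The following facts concern manifolds.

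**(P1)** $\mathcal{PM}$ is closed under $\bar\partial$, multiplication by smooth forms, tensor products, and push-forward by holomorphic maps that are proper on the support. A $(0,q)$-current $\mu$ in $\mathbb C^N$ is pseudomeromorphic if and only if $\mu\wedge dz_1\wedge\dots\wedge dz_N$ is [AW2, §2 and Theorem 3.5]. The complex $\mathcal{PM}^{0,\bullet}$ resolves $\mathcal O$ ([AS]; see also [AW3, §1]).

**(P2)** If a holomorphic function $f$ vanishes on the support of $\tau\in\mathcal{PM}$, then $\bar f\tau=0$ and $d\bar f\wedge\tau=0$. A pseudomeromorphic $(*,q)$-current supported on an analytic set of codimension $>q$ vanishes [AW2, Proposition 2.4].

**(P3)** Let $\eta$ be a holomorphic tuple, and let $B$ be almost semi-meromorphic and smooth off $\{\eta=0\}$. For $\tau\in\mathcal{PM}$, the currents $\chi(|\eta|^2/\varepsilon)B\wedge\tau$ converge to a pseudomeromorphic current as $\varepsilon\to0$. This applies when $B$ is a polynomial, with smooth forms as coefficients, in the $\bar\eta_j/|\eta|^2$ and their $\bar\partial$-derivatives computed off $\{\eta=0\}$ [AW2, Lemma 2.6, Theorem 4.8, Proposition 4.16].

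For the last fact, let
$$0\to P_r\xrightarrow{a}\cdots\xrightarrow{a}P_1\xrightarrow{a}P_0 \tag{2.1}$$
be an exact sequence of free modules of finite rank on a ball $\Omega\subset\mathbb C^N$. Put $P=\bigoplus P_\ell$ and give $P_\ell$ the parity of $\ell$. Matrix-valued forms are multiplied by the rule
$$(\theta\otimes f)(\theta'\otimes f')=(-1)^{|f||\theta'|}\theta\wedge\theta'\otimes ff'.$$
Let $\sigma$ be the Moore–Penrose inverse of $a$. Let $U_m$ be the principal value extension of $\sigma(\bar\partial\sigma)^m$, and put $U=\sum U_m$.

**(P4)** $U_m$ is a pseudomeromorphic $(0,m)$-current mapping $P_\ell$ to $P_{\ell+m+1}$. The current
$$R=1-(aU+Ua-\bar\partial U)$$
vanishes on $P_\ell$ for $\ell\ge1$ ([AW1, Theorem 3.1]; for a cokernel of arbitrary codimension, [JL, Theorem 4.2(a)]).

## 3. A local division operator

Keep the sequence (2.1). On $\Omega\times\Omega$ use coordinates $(w,z)$, and put $\eta=w-z$ and $\pi(w,z)=z$. We use only currents that contain no $dz_j$.

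Let $\delta_\eta$ be contraction with $2\pi i\sum\eta_j\,\partial/\partial w_j$. It anticommutes with $\bar\partial$. Also $\pi_*\delta_\eta=0$, because $\pi_*$ sees only terms of degree $N$ in $dw$.

Put
$$\beta=\frac{\sum\bar\eta_j\,dw_j}{2\pi i|\eta|^2},\qquad \chi_\varepsilon=\chi(|\eta|^2/\varepsilon),$$
$$g^0_\varepsilon=1-\chi_\varepsilon,\qquad g^j_\varepsilon=\bar\partial\chi_\varepsilon\wedge\beta\wedge(\bar\partial\beta)^{j-1}\quad(1\le j\le N).$$
The form $g_\varepsilon=\sum g_\varepsilon^j$ is smooth and even, and its support shrinks to the diagonal. From $\delta_\eta\beta=1$ we get
$$(\delta_\eta-\bar\partial)g_\varepsilon=0. \tag{3.1}$$

Choose *Hefer forms* $H=\sum_{m=0}^NH_m$. Here $H_0=1$, each $H_m$ is a holomorphic $m$-form in $dw$ mapping $P_{\ell+m}$ to $P_\ell$, and
$$\delta_\eta H=Ha(z)-a(w)H. \tag{3.2}$$
They exist by induction on $m$. Indeed, $H_{m-1}a(z)-a(w)H_{m-1}$ vanishes on the diagonal if $m=1$, and is $\delta_\eta$-closed if $m>1$. It is therefore $\delta_\eta$-exact, by exactness of the Koszul complex of $\eta$ on the Stein manifold $\Omega\times\Omega$. Note that $H$ is even.

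A *row* will mean a current with values in the dual of $P$.

**Lemma 3.1.** *On an open set $V\subset\Omega$, let $\nu$ be a pseudomeromorphic row of bidegree $(0,q)$, and let $T$ be a pseudomeromorphic $\mathrm{End}\,P$-valued $(0,t)$-current. Then*
$$\tau_\varepsilon=g_\varepsilon^{N-m}\,\nu(w)\,H_m\,T(z)$$
*converges on $V\times V$ to a pseudomeromorphic current $\tau$ supported on the diagonal. If $t<m$, then $\tau=0$.*

*Proof.* The current $\theta=\nu(w)H_mT(z)$ is a sum of tensor products multiplied by smooth forms. So it is well defined and pseudomeromorphic. For $m=N$, convergence follows from (P3). Otherwise $g_\varepsilon^{N-m}=\bar\partial\chi_\varepsilon\wedge B$ with $B$ odd, and (P3) applies to each term of
$$\tau_\varepsilon=\bar\partial(\chi_\varepsilon B\theta)-\chi_\varepsilon(\bar\partial B)\theta+\chi_\varepsilon B\,\bar\partial\theta.$$
The limit is clearly supported on the diagonal.

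Now expand in the basis $d\bar w_j,d\bar\eta_j$ of $(0,1)$-forms. The factor $\nu(w)H_m$ contains no $d\bar\eta_j$. Hence each term of $\tau_\varepsilon$, and so of $\tau$, contains at most $N-m+t$ of the $d\bar\eta_j$. On the other hand, (P2) gives $d\bar\eta_j\wedge\tau=0$ for all $j$. So every nonzero term of $\tau$ contains all $N$ of them. Thus $\tau=0$ if $t<m$. ∎

**Theorem 3.2.** *Let $\mu$ be a local section of $\mathcal Hom(P_1,\mathcal{PM}^{0,q})$ with $\mu a=0$. Then*
$$\mathrm{Div}\,\mu=\lim_{\varepsilon\to0}\sum_{m=0}^N\pi_*\big(g_\varepsilon^{N-m}\,\mu(w)\,H_m\,U_m(z)\big) \tag{3.3}$$
*is a section of $\mathcal Hom(P_0,\mathcal{PM}^{0,q})$ on the same open set, and $(\mathrm{Div}\,\mu)\,a=\mu$. The operator $\mathrm{Div}$ is a $\mathbb C$-linear sheaf map. For each germ $\mu$ there are finitely many germs $\mu_\gamma$ such that*
$$\mathrm{Div}(f\mu)=\sum_\gamma\partial^\gamma f\cdot\mu_\gamma\quad\text{for all holomorphic }f. \tag{3.4}$$

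*Proof.* By Lemma 3.1, $\mathrm{Div}\,\mu=\pi_*\tau$ for a pseudomeromorphic current $\tau$ supported on the diagonal. Hence $\mathrm{Div}\,\mu$ is pseudomeromorphic and depends linearly and locally on $\mu$. Counting degrees shows that it is a row on $P_0$ of bidegree $(0,q)$.

We have $\mathrm{Div}(f\mu)=\pi_*(f(w)\tau)$. Locally $\tau$ has finite order, so $\eta^\gamma\tau=0$ for large $|\gamma|$. Taylor's formula gives (3.4) with $\mu_\gamma=\pi_*(\eta^\gamma\tau)/\gamma!$.

It remains to prove the division identity. For a row $\nu$ of total parity $|\nu|$, put
$$\nabla\nu=-\bar\partial\nu-(-1)^{|\nu|}\nu a,\qquad S_\varepsilon\nu=\pi_*(g_\varepsilon\,\nu(w)H).$$
On any relatively compact subset of the domain of $\nu$, the row $S_\varepsilon\nu$ is defined and smooth for small $\varepsilon$. By (3.1) and (3.2),
$$(\delta_\eta-\bar\partial)\big(g_\varepsilon\nu(w)H\big)=g_\varepsilon(\nabla\nu)(w)H+(-1)^{|\nu|}g_\varepsilon\nu(w)Ha(z).$$
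Applying $\pi_*$ gives $\nabla S_\varepsilon=S_\varepsilon\nabla$.

Let $\nu$ be pseudomeromorphic of bidegree $(0,q')$. We claim:

1. $S_\varepsilon\nu\to\nu$.
2. $(S_\varepsilon\nu)U$ converges, and the limit has no component of form degree less than $q'$.

Only the products $g_\varepsilon^{N-m}\nu H_m$ contribute to $S_\varepsilon\nu$. For claim 1, the terms with $m>0$ tend to zero by Lemma 3.1 with $T=1$. The term with $m=0$ is the coefficientwise convolution of $\nu$ with an approximate identity. Indeed, $g_\varepsilon^N\wedge d\bar w_j=g^N_\varepsilon\wedge d\bar z_j$, the forms $g^N_\varepsilon$ are dilates in $\eta$ of one test form, and $\int_wg^N_\varepsilon=1$ by the Bochner–Martinelli formula.

For claim 2, the term containing $H_m$ and $U_t$ has form degree $q'+t-m$. By Lemma 3.1 it converges, and its limit is zero if $t<m$. This proves both claims. For $\nu=\mu$, the component of degree $q$ of the limit is exactly $\mathrm{Div}\,\mu$.

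Since $\mu a=0$, we have $\nabla S_\varepsilon\mu=-S_\varepsilon\bar\partial\mu$. The Leibniz rule for the product of the smooth row $S_\varepsilon\mu$ with $U$ therefore reads
$$(-1)^{|\mu|}(S_\varepsilon\mu)Ua-\bar\partial\big((S_\varepsilon\mu)U\big)=-(S_\varepsilon\bar\partial\mu)U+(-1)^{|\mu|}(S_\varepsilon\mu)(1-R).$$
Restrict this identity to $P_1$, where $R$ vanishes by (P4). Let $\varepsilon\to0$ and take the component of form degree $q$. By claim 2, the two terms containing $\bar\partial$ contribute only in degrees $\ge q+1$. By claim 1, what remains is $(\mathrm{Div}\,\mu)a=\mu$. ∎

## 4. Currents on a complex space

In a chart, let $\mathcal A$ be the sheaf of smooth $(0,*)$-forms on $\Omega$ modulo the ideal generated by $f,\bar f,d\bar f$ for $f\in\mathcal J$. This ideal is $\bar\partial$-stable, and by (P2) it annihilates $\mathcal K_X$.

**Lemma 4.1.** *The differential graded algebra $\mathcal A$ and its module $\mathcal K_X$ are canonically independent of the chart.*

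*Proof.* Given two charts, the identity of $X$ extends locally to a holomorphic map $\varphi:\Omega\to\Omega'$ with $\varphi^*\mathcal J'\subset\mathcal J$. Then $\varphi^*$ maps $\mathcal A'$ to $\mathcal A$. By (P1), $\varphi_*$ maps $\mathcal K^q$ to $\mathcal K'^q$. Both commute with $\bar\partial$, and they satisfy the projection formula.

If $\psi$ is another extension, the components of $\varphi-\psi$ lie in $\mathcal J$. For a smooth function $\theta$, Taylor's formula shows that near $X$ the difference $\varphi^*\theta-\psi^*\theta$ is a smooth combination of these components and their conjugates. Also $d\bar\varphi_j-d\bar\psi_j=d\,\overline{(\varphi_j-\psi_j)}$. So $\varphi^*\theta=\psi^*\theta$ in $\mathcal A$ for every $(0,*)$-form $\theta$. Sections of $\mathcal K$ act on $(0,*)$-forms, so $\varphi_*=\psi_*$ on $\mathcal K$.

The comparison maps are thus independent of the extension. They are compatible with composition, and are the identity when the two charts coincide. Hence they are isomorphisms satisfying the cocycle condition. ∎

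By (P2), $\mathcal K_X^q=0$ unless $-\dim X\le q\le0$. The $\mathcal O_X$-algebra $\mathcal A^0$ has partitions of unity, so every $\mathcal A^0$-module is acyclic on every open set.

**Proposition 4.2.** *Let $\mathcal S$ be a current sheaf. On any open subset of $X$ the following hold.*

*(i) For coherent sheaves $\mathcal M\subset\mathcal N$, the restriction $\mathcal Hom(\mathcal N,\mathcal S)\to\mathcal Hom(\mathcal M,\mathcal S)$ has a right inverse that is a $\mathbb C$-linear sheaf map.*

*(ii) Let $(M,\partial)$ be an exact complex of coherent sheaves, possibly unbounded, and put $\partial^*\mu=\mu\circ\partial$. There is a $\mathbb C$-linear sheaf map $h$ of degree $-1$ on $\mathcal Hom(M,\mathcal S)$ with $\partial^*h+h\partial^*=1$.*

*Proof.* (i) First let $\mathcal S=\mathcal K_X^q$, and work in a chart with $\Omega$ a small ball. By (P1),
$$\mathcal Hom_{\mathcal O_X}(\mathcal M,\mathcal K^q_X)\cong\mathcal Hom_{\mathcal O_\Omega}(\mathcal M,\mathcal{PM}^{0,N+q}_\Omega),$$
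and likewise for $\mathcal N$. Choose a surjection $\varpi:P_0\to\mathcal N$ from a free $\mathcal O_\Omega$-module of finite rank. By the syzygy theorem, after shrinking $\Omega$, there is a sequence (2.1) with $aP_1=\varpi^{-1}\mathcal M$.

Given $\mu$ on $\mathcal M$, Theorem 3.2 applies to $\mu\varpi a$ on $P_1$. The row $\mathrm{Div}(\mu\varpi a)$ agrees with $\mu\varpi$ on $\varpi^{-1}\mathcal M$. In particular it vanishes on $\ker\varpi$. It therefore descends to a homomorphism on $\mathcal N$ that extends $\mu$.

Since this operator is a sheaf map, it also treats $\mathcal S=j_*(\mathcal K_X^q|_V)$ and finite sums of such sheaves. In general, patch the local operators $E_\lambda$ as $\sum\rho_\lambda E_\lambda$, with a partition of unity. This is a right inverse because restriction is $\mathcal A^0$-linear.

(ii) If $\mu:M^j\to\mathcal S$ satisfies $\partial^*\mu=0$, then $\mu$ factors through $\partial M^j\subset M^{j+1}$. Let $s\mu$ be the extension to $M^{j+1}$ given by (i). Then $\partial^*s=1$ on cycles. Put
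$$h=s(1-s\partial^*). \tag{4.1}$$
Each $s$ here is applied to a cycle. We have $\partial^*h=1-s\partial^*$ and $h\partial^*=s\partial^*$. ∎

**Corollary 4.3.** *Let $\mathcal F$ be a bounded complex of coherent sheaves.*

*(i) If $\mathcal G\to\mathcal I$ is a current resolution, then $\mathcal Hom^\bullet(\mathcal F,\mathcal I)$ computes $\mathcal Ext^\bullet(\mathcal F,\mathcal G)$, and its global sections compute $\mathrm{Ext}^\bullet_X(\mathcal F,\mathcal G)$.*

*(ii) In a chart, $\mathcal K_X$ represents $R\mathcal Hom_{\mathcal O_\Omega}(\mathcal O_X,\omega_\Omega[N])$. The complex $\mathcal Hom^\bullet(\mathcal F,\mathcal K_X)$ has coherent cohomology. Each stalk $\mathcal K_{X,x}$ is a dualizing complex of injective $\mathcal O_{X,x}$-modules.*

*Proof.* Let $\mathcal M$ be coherent. Apply Proposition 4.2 to local free resolutions of $\mathcal M$, truncated at any length. This gives $\mathcal Ext^i(\mathcal M,\mathcal S)=0$ for $i>0$. Since $\mathcal Hom(\mathcal M,\mathcal S)$ is an $\mathcal A^0$-module, the local-to-global spectral sequence gives $\mathrm{Ext}^i(\mathcal M,\mathcal S)=0$ as well. This proves (i).

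Injectivity of the stalks follows from Proposition 4.2(i) and Baer's criterion. Apply (i) on $\Omega$ to the resolution $\omega_\Omega[N]\to\mathcal K_\Omega$. This gives the description of $\mathcal K_X$, and shows that the cohomology sheaves of $\mathcal Hom^\bullet(\mathcal F,\mathcal K_X)$ are the coherent sheaves $\mathcal Ext_{\mathcal O_\Omega}^{N+q}(\mathcal F,\omega_\Omega)$. Finally, for a quotient $\Lambda$ of a regular local ring $\Lambda'$, the complex $R\mathrm{Hom}_{\Lambda'}(\Lambda,\Lambda')$ is dualizing [H, V.2]. ∎

## 5. Twisted resolutions

We use the conventions of [TT, JL]. Let $(X_\alpha)$ be a locally finite cover by Stein open sets. For $\sigma=(\alpha_0,\dots,\alpha_p)$ put $X_\sigma=\bigcap X_{\alpha_i}$.

Let $F=(F_\alpha)$ and $G=(G_\alpha)$ be families of graded $\mathcal O$-modules on the $X_\alpha$. A cochain of bidegree $(p,r)$ is a family of sections $f_\sigma\in\mathcal Hom^r(F_{\alpha_p},G_{\alpha_0})(X_\sigma)$. Its total degree is $|f|=p+r$. Let $C(F,G)^k$ be the product of the spaces of cochains with $p+r=k$. For $g$ of Čech degree $p'$, put
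$$(fg)_{\alpha_0\dots\alpha_{p+p'}}=(-1)^{rp'}f_{\alpha_0\dots\alpha_p}\,g_{\alpha_p\dots\alpha_{p+p'}},\qquad(\delta f)_{\alpha_0\dots\alpha_{p+1}}=\sum_{i=1}^p(-1)^if_{\alpha_0\dots\widehat{\alpha_i}\dots\alpha_{p+1}}.$$

A *twisting cochain* is an element $a=\sum a^p\in C(F,F)^1$ with $\delta a+aa=0$. Given twisting cochains $a$ on $F$ and $b$ on $G$, the operator
$$Df=\delta f+bf-(-1)^{|f|}fa$$
is a differential satisfying the Leibniz rule. An ordinary complex of sheaves carries the twisting cochain with $a^0$ its differential, $a^1=1$, and no other terms.

A *twisted resolution* $(F,a,e)$ of a complex $\mathcal M$ consists of:

- graded modules $F_\alpha$, locally free of finite rank in each degree and uniformly bounded above;
- a twisting cochain $a$ on $F$;
- a cocycle $e\in C(F,\mathcal M)^0$ such that each $e^0_\alpha:(F_\alpha,a^0_\alpha)\to\mathcal M|_{X_\alpha}$ is a quasi-isomorphism.

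The twisted resolutions of [JL] are examples, with $e$ the augmentation. We allow infinite length, so we recall the standard existence argument (cf. [OTT]).

**Lemma 5.1.** *Suppose each $X_\alpha$ is relatively compact in a Stein open set. Let $\mathcal M$ be a bounded complex of $\mathcal O_X$-modules with coherent cohomology, whose terms are coherent or are $\mathcal A^0$-modules. Then $\mathcal M$ has a twisted resolution with all $F_\alpha^j$ free.*

*Proof.* For such complexes, taking sections over a Stein open set commutes with cohomology. Construct $e_\alpha^0:F_\alpha\to\mathcal M$ by descending induction on the degree, near the holomorphically convex hull of $\overline{X_\alpha}$. At each step the top cohomology sheaf of the cone is coherent. By Cartan's Theorem A, finitely many cycles generate it on a smaller Stein neighbourhood of the hull. These cycles define the next free module.

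Let $b$ be the twisting cochain of $\mathcal M$. For arbitrary $a,e$ of degrees $1,0$, the errors $u=\delta a+aa$ and $u'=\delta e+be-ea$ satisfy
$$\delta u+au-ua=0,\qquad \delta u'+bu'+u'a+eu=0.$$
Suppose the errors vanish in Čech degrees $<p$, where $p\ge1$. These identities then say that, for $\sigma$ of Čech degree $p$, the pair $(u_\sigma,u'_\sigma)$ is a cycle in the cone of
$$e^0:\mathrm{Hom}_{X_\sigma}^\bullet(F_{\alpha_p},F_{\alpha_0})\to\mathrm{Hom}_{X_\sigma}^\bullet(F_{\alpha_p},\mathcal M).$$
This cone is exact, because $F_{\alpha_p}$ is free and bounded above and $X_\sigma$ is Stein. By changing $(a^p,e^p)$ we can change this cycle by any boundary. So we can make it zero, and proceed by induction on $p$. ∎

## 6. Proof of Theorem A

We use the following simple form of the homological perturbation lemma.

**Lemma 6.1.** *Let $\partial_0$ and $\partial=\partial_0+\partial_1$ be differentials on a graded vector space. Suppose that $\partial_0h+h\partial_0=1$ and that $\partial_1h$ is nilpotent in each degree. Then $\hat h=\sum_{m\ge0} h(-\partial_1h)^m$ satisfies $\partial\hat h+\hat h\partial=1$.*

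*Proof.* We have $\hat h=h(1+\partial_1h)^{-1}=(1+h\partial_1)^{-1}h$ and $\partial\partial_1+\partial_1\partial=\partial_1^2$. Hence
$$(1+h\partial_1)(\partial\hat h+\hat h\partial)(1+\partial_1h)=\partial h+h\partial+h\partial_1^2h=(1+h\partial_1)(1+\partial_1h).\qquad∎$$

Consider the natural chain maps
$$\mathrm{Hom}^\bullet(\mathcal F,\mathcal I)\xrightarrow{\ \iota\ }C(\mathcal F,\mathcal I)\xrightarrow{\ e^*\ }C(F,\mathcal I)\xleftarrow{\ \kappa_*\ }C(F,\mathcal G).$$
Here $\iota$ is restriction to the $X_\alpha$, $e^*\varphi=\varphi e$, and $\kappa_*\xi=\kappa\xi$.

**Step 1: $\kappa_*$ is a quasi-isomorphism.** Give a component $F_{\alpha_p}^j\to\mathcal G^q$ of Čech degree $p$ the bidegree $(p-j,q)$, and do the same for $\mathcal I$. The differential of the target has bidegree $(0,1)$. All other terms of $D$ have bidegree $(1,0)$, since $a^i$ has Hom degree $1-i$. So $\kappa_*$ is a map of double complexes with both indices bounded below.

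On each column, $\kappa_*$ is a product of the maps
$$\Gamma\big(X_\sigma,(F^j_{\alpha_p})^*\otimes\mathcal G\big)\to\Gamma\big(X_\sigma,(F^j_{\alpha_p})^*\otimes\mathcal I\big).$$
These are quasi-isomorphisms, because both complexes of sheaves are bounded below and have terms acyclic on $X_\sigma$. This proves the assertion.

**Step 2: a homotopy inverse of $e^*$.** Form the cone
$$T^k=C(\mathcal F,\mathcal I)^{k+1}\oplus C(F,\mathcal I)^k,\qquad\mathbb D(\varphi,\xi)=(-D\varphi,\ \varphi e+D\xi).$$
Give a component of Čech degree $p$ with values in $\mathcal I^q$ the *weight* $p+q$. Only finitely many weights occur in $T^k$, since $F$ and $\mathcal F$ are bounded above and $\mathcal I$ is bounded below.

Write $\mathbb D=\mathbb D_0+\mathbb D_1$, where on $T^k$
$$\mathbb D_0(\varphi,\xi)=\big((-1)^{k+1}\varphi\,d_{\mathcal F},\ \varphi e^0+(-1)^{k+1}\xi a^0\big).$$
Then $\mathbb D_0$ preserves the weight. Every term of $\mathbb D_1$ raises $p$ or $q$, and so raises the weight.

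Fix $\sigma$ and $q$. The corresponding part of $(T,\mathbb D_0)$ is, up to a shift, $(\mathrm{Hom}_{X_\sigma}(M,\mathcal I^q),\partial^*)$. Here $M^j=\mathcal F^j\oplus F_{\alpha_p}^{j+1}$ is, up to signs, the cone of $e^0_{\alpha_p}$. It is an exact complex of coherent sheaves. So formula (4.1), applied for each $\sigma$ and $q$, gives a weight-preserving operator $h$ on $T$ with $\mathbb D_0h+h\mathbb D_0=1$.

The operator $\mathbb D_1h$ raises the weight, so it is nilpotent on each $T^k$. Lemma 6.1 gives a contraction $\hat h$ of $(T,\mathbb D)$. For $\xi\in C(F,\mathcal I)$, define $\mathcal R\xi$ and $\mathcal U\xi$ by the finite sum
$$(\mathcal R\xi,\ \mathcal U\xi)=\hat h(0,\xi)=\sum_{m\ge0}h(-\mathbb D_1h)^m(0,\xi). \tag{6.1}$$
Let $\mathcal V\varphi$ be the first component of $\hat h(\varphi,0)$. Evaluating $\mathbb D\hat h+\hat h\mathbb D=1$ on $(0,\xi)$ and on $(\varphi,0)$ gives
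$$D\mathcal R=\mathcal RD,\qquad 1-e^*\mathcal R=D\mathcal U+\mathcal UD,\qquad\mathcal Re^*-1=D\mathcal V+\mathcal VD.$$
Thus $\mathcal R$ is a homotopy inverse of $e^*$.

**Step 3: a homotopy inverse of $\iota$.** The complex $C(\mathcal F,\mathcal I)$ is the ordinary Čech complex of $\mathcal Hom^\bullet(\mathcal F,\mathcal I)$. Its differential is $\check\delta+d$, where $\check\delta$ is the full Čech coboundary and $d=(-1)^pd_{\mathcal Hom}$ in Čech degree $p$.

Adjoin $\mathrm{Hom}^\bullet(\mathcal F,\mathcal I)$ in Čech degree $-1$, with $\check\delta=\iota$ there. The result is the cone of $\iota$. Take a partition of unity $(\rho_\alpha)$ in $\mathcal A^0$ subordinate to the cover, and put
$$(v\varphi)_{\alpha_0\dots\alpha_{p-1}}=\sum_\alpha\rho_\alpha\varphi_{\alpha\alpha_0\dots\alpha_{p-1}}\qquad(p\ge0),$$
with $v=0$ in Čech degree $-1$. Then $\check\delta v+v\check\delta=1$.

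The operator $dv$ lowers the Čech degree, which is bounded in each total degree. By Lemma 6.1, $\sum v(-dv)^m$ contracts the cone. As in Step 2, its component
$$\Psi\varphi=\sum_{p\ge0}v(-dv)^p\varphi^p$$
with values in Čech degree $-1$ is a homotopy inverse of $\iota$.

It follows that $\Phi=\Psi\mathcal R\kappa_*$ is a quasi-isomorphism. Its target computes Ext by Corollary 4.3.

**Proof of (a).** On cohomology $\Phi=(e^*\iota)^{-1}\kappa_*$, which involves no auxiliary choices.

In the setting of [JL], take $\mathcal I=(\mathcal{PM}^{0,\bullet}(G),-\bar\partial)$. Then $C(F,\mathcal I)$ is a subcomplex of their complex of current-valued cochains. In the proof of their Theorem 1.1 they show that $\mathrm{Hom}(\mathcal F,\mathcal C^{0,\bullet}(G))$ embeds quasi-isomorphically in that complex. They also show that (1.1) sends a cocycle $\xi$ to an element cohomologous to $\xi$ there. By Steps 2 and 3, $\Phi\xi$ is cohomologous to $\xi$ too. So the two classes agree. We do not claim that the two cochain maps are equal.

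**Proof of (b).** All our operators are sheaf maps. So they act on cochains for the cover $(X_\alpha\cap V)$ of any open set $V$, compatibly with restriction. For $V$ Stein, Steps 1–3 show that the resulting map is a quasi-isomorphism. Stein open sets form a basis, so (b) follows.

**Proof of (c).** The contribution of $\varphi_\sigma$ to $\Psi\varphi$ is supported in $\bigcap_i\operatorname{supp}\rho_{\alpha_i}$. So near $x$ only finitely many $\sigma$ contribute, and they satisfy $x\in X_\sigma$. Moreover $(\mathcal R\kappa\xi)_\sigma$ involves only the components of $\xi$ indexed by subsequences of $\sigma$. Hence, at $x$, the map $\Phi$ is obtained by finitely many sums and compositions from $\mathcal O_X$-linear maps and from the local extension operators of Proposition 4.2(i) for the sheaves $\mathcal K^q_X$.

Consider the maps $E$ of stalks with the following property: for each $\mu$ there is a finite expansion $E(f\mu)=\sum\partial^\gamma f\cdot\mu_\gamma$, valid for all ambient holomorphic $f$. By the chain rule, this property does not depend on the chart. It holds for $\mathcal O_X$-linear maps, and it is preserved by sums and compositions.

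It holds for the local extension operators by (3.4). The coefficients in (3.4) descend to $\mathcal N$, as one sees by taking $f=z^\gamma$ and using induction on $|\gamma|$. So $\Phi$ has the property, and applying it to each $s_i$ proves (c). ∎

## 7. Proof of Theorem B

Write $\mathcal K=\mathcal K_X$ and $\mathcal D=\mathcal Hom^\bullet(\mathcal G,\mathcal K)$. By Corollary 4.3 and Lemma 5.1, $\mathcal D$ has a twisted resolution $(Q,a,e)$ by free modules.

We use the following standard facts on pseudo-coherent complexes [SGA6, Exposé I]. They include the complexes locally quasi-isomorphic to bounded above complexes of free modules of finite rank. They are stable under cones and derived base change. Their top cohomology sheaf is of finite type. Finally, $R\mathcal Hom$ from a pseudo-coherent complex to a bounded below complex commutes with taking stalks.

### The general case

Put
$$L=\bigoplus_{\sigma=(\alpha_0,\dots,\alpha_p)} j_{\sigma!}\big(Q_{\alpha_p}|_{X_\sigma}\big)[p],$$
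where $j_{\sigma!}$ is extension by zero. Then $L$ is bounded above, and each $L^k$ is a locally finite sum of sheaves $j_!\mathcal O_V$.

For every $\mathcal O_X$-module $\mathcal N$ we have $\mathrm{Hom}^\bullet(L,\mathcal N)=C(Q,\mathcal N)$, naturally in $\mathcal N$. By Yoneda's lemma, $D$ makes $L$ a complex, and $e^*\iota$ comes from a chain map $\lambda:L\to\mathcal D$.

Let $\mathcal N$ be injective. Then $\iota$ is a quasi-isomorphism, because the sheaves $\mathcal Hom(\mathcal D^j,\mathcal N)$ are flabby. So is $e^*$, by the filtration by Čech degree and the exactness of $\mathrm{Hom}_{X_\sigma}(\cdot,\mathcal N)$. As this holds for every injective $\mathcal N$, the map $\lambda$ is a quasi-isomorphism. In particular $L$ is pseudo-coherent.

Define
$$\mathcal I=\mathcal Hom^\bullet(L,\mathcal K),\qquad\kappa(g)(l)=(-1)^{|g||l|}\lambda(l)(g).$$
Since $\mathcal Hom(j_!\mathcal O_V,\mathcal K^q)=j_*(\mathcal K^q|_V)$, this is a bounded below complex of current sheaves. It represents $R\mathcal Hom(L,\mathcal K)$, because each $\mathcal K^q$ is acyclic on every open set. As $\mathcal K_x$ consists of injective modules, the natural map $\mathcal I_x\to\mathrm{Hom}^\bullet(L_x,\mathcal K_x)$ is a quasi-isomorphism. Its composite with $\kappa_x$ is
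$$\mathcal G_x\to\mathrm{Hom}^\bullet\big(\mathrm{Hom}^\bullet(\mathcal G_x,\mathcal K_x),\mathcal K_x\big)\to\mathrm{Hom}^\bullet(L_x,\mathcal K_x).$$
Both arrows are quasi-isomorphisms by Corollary 4.3(ii). Hence so is $\kappa$.

### The compact case

Let $L'=\mathcal A^0\otimes_{\mathcal O}L$. Since $L$ is flat and bounded above, $L'$ is pseudo-coherent over $\mathcal A^0$. Its terms are projective $\mathcal A^0$-modules, because $\Gamma(V,\cdot)$ is exact on $\mathcal A^0$-modules.

We construct a quasi-isomorphism $f:E\to L'$, with $E$ bounded above and $E^k=(\mathcal A^0)^{n_k}$, by descending induction. At each step the top cohomology sheaf of the cone is of finite type. By compactness and a partition of unity, it is generated by finitely many global sections. These lift to global cycles, which define the next term of $E$.

Add to $L$ the contractible complex with terms $\mathcal O^{n_k}\oplus\mathcal O^{n_{k+1}}$ and differential $(x,y)\mapsto(y,0)$, and extend $\lambda$ by zero. Then $i=(f,1,d_E):E\to L'$ is a quasi-isomorphism that is split injective in each degree. Its cokernel is an exact, bounded above complex of projectives. So $L'$ is the direct sum of $E$ and a contractible complex. We obtain an $\mathcal A^0$-linear chain map $r:L'\to E$ and an $\mathcal A^0$-linear homotopy $t$ with
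$$ri=1,\qquad 1-ir=d_Lt+td_L,\qquad ti=0,\quad rt=0,\quad t^2=0.$$

Extend these maps $\mathcal A$-linearly. On $\mathcal A\otimes_{\mathcal O}L$, perturb $d_L$ to $d_L+\bar\partial$. The perturbation raises the form degree, so the homological perturbation lemma [C] applies. It gives a differential $d'$ on $\mathcal A\otimes_{\mathcal A^0}E$ and a homotopy equivalence $(i',r',t')$ with $(\mathcal A\otimes_{\mathcal O}L,\,d_L+\bar\partial)$, by the finite sums
$$i'=\sum(-t\bar\partial)^mi,\qquad r'=\sum r(-\bar\partial t)^m,\qquad t'=\sum t(-\bar\partial t)^m,\qquad d'=d_E+r\bar\partial i'.$$

Take the graded commutator of one of these words with a form $\theta\in\mathcal A$. The result is a sum of words in which one $\bar\partial$ is replaced by multiplication by $\bar\partial\theta$. Each such word contains $ti$, $rt$ or $t^2$ and so vanishes, with the single exception $r(\bar\partial\theta)i=\bar\partial\theta$.

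Thus $i',r',t'$ are $\mathcal A$-linear, and $d'-\bar\partial$ is a matrix of forms. Now apply $\mathcal Hom_{\mathcal A}(\cdot,\mathcal K)$. It turns $\mathcal A\otimes_{\mathcal O}L$ into $\mathcal I$. It turns $(\mathcal A\otimes E,d')$ into a complex $(\mathcal K\otimes W,\bar\partial+A)$ with $\dim W^k=n_{-k}$. Composing $\kappa$ with the resulting homotopy equivalence finishes the proof. ∎

## 8. Proof of Theorem C

The complex $F$ is the direct sum of a minimal resolution and a contractible complex. So we may assume that $F$ is minimal. Let $\mathfrak m$ be the maximal ideal of $\Lambda$.

A cocycle $\xi:F^{-k}\to\Lambda$ factors through the $k$-th syzygy module of $\mathbb C$. If its image were not contained in $\mathfrak m$, that module would have a nonzero free summand. By Dutta's theorem [D, Corollary 1.3], this happens only if $\Lambda$ is regular.

So every cocycle lies in $\mathfrak m\cdot\mathrm{Hom}_\Lambda(F,\Lambda)$. Since $\mathfrak m$ annihilates $\mathrm{Hom}_\Lambda(\mathbb C,I)$, a $\Lambda$-linear map sends every cocycle to zero. But $\mathrm{Ext}^k_\Lambda(\mathbb C,\Lambda)\neq0$ for $k=\operatorname{depth}\Lambda$. ∎

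**Example.** Let $X=\{z^2=0\}\subset\mathbb C$, $\mathcal F=\mathbb C$ and $\mathcal G=\mathcal O_X$. Take
$$F=(\cdots\xrightarrow{z}\mathcal O_X\xrightarrow{z}\mathcal O_X).$$
The complex $\mathcal K_X$ is spanned by $\omega_j=\bar\partial(1/z^j)\wedge dz$, $j=1,2$, and $\kappa(1)=\omega_2$ is a current resolution. For $a=z$, formula (3.3) gives $\mathrm{Div}\,\omega_1=\omega_2$. For $\xi=c_0+c_1z$ in degree $0$, formula (4.1) then yields
$$\Phi\xi=\kappa\xi-\mathrm{Div}(z\,\kappa\xi)=(c_0\omega_2+c_1\omega_1)-c_0\omega_2=\frac{\partial\xi}{\partial z}\;\bar\partial\frac1z\wedge dz.$$

## 9. Serre duality

Ramis and Ruget [RR] construct a dualizing complex $\omega_X^\bullet$ with a trace $H^0_c(X,\omega_X^\bullet)\to\mathbb C$, compatibly with open inclusions. In a chart the complex is $R\mathcal Hom_{\mathcal O_\Omega}(\mathcal O_X,\omega_\Omega[N])$, and the trace is induced by integration on $\Omega$. For $X$ compact and $\mathcal F$ coherent, they prove that the resulting pairing of $H^k(X,\mathcal F)$ with $\mathrm{Ext}^{-k}(\mathcal F,\omega_X^\bullet)$ is perfect.

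For a section $\mu$ of $\mathcal K^0_X$ with compact support in a chart, put $\int_X\mu=\langle\mu,1\rangle$. This is invariant under the maps of Lemma 4.1. By a partition of unity it extends to a trace on $H_c^0(X,\mathcal K_X)$.

**Proposition 9.1.** *There is a trace-preserving isomorphism $\mathcal K_X\cong\omega_X^\bullet$ in the derived category. Hence, for $X$ compact and $\mathcal F$ coherent, the pairing*
$$H^k(X,\mathcal F)\times H^{-k}\big(\mathrm{Hom}(\mathcal F,\mathcal K_X)\big)\to\mathbb C,\qquad([c],[\mu])\mapsto\int_X\Psi(\mu\circ c),$$
*is perfect. Here $c$ is a Čech cocycle, and $\Psi$ is the map of §6 for the pair $(\mathcal O_X,\mathcal K_X)$.*

*Proof.* Corollary 4.3(ii) gives a trace-preserving isomorphism in each chart. It also gives $R\mathcal Hom(\mathcal K_X,\mathcal K_X)\cong\mathcal O_X$. So on an overlap two of these isomorphisms differ by a unit $u$. Moreover $\int(u-1)\mu=0$ for every section $\mu$ of $\mathcal K_X^0$ with compact support in the overlap.

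Every linear functional on $\mathcal O_{X,x}/\mathfrak m^n$ has the form $f\mapsto\int f\mu$. Here $\mu$ is a combination of holomorphic derivatives of the Dirac current at $x$ that is annihilated by $\mathcal J$, and so lies in $\mathcal K_X^0$. Thus $u-1\in\bigcap_n\mathfrak m^n=0$ at every point.

The local isomorphisms therefore agree on overlaps. They glue, because $\mathcal Ext^i(\mathcal K_X,\omega_X^\bullet)=0$ for $i<0$. The glued map preserves the trace, since $H_c^0(X,\mathcal K_X)$ is spanned by classes supported in charts.

Finally, by Corollary 4.3(i) and Step 3 of §6, the current $\Psi(\mu\circ c)$ represents the Yoneda product of $[\mu]$ and $[c]$, up to sign. So the pairing is that of Ramis and Ruget. ∎
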